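\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\df}{def}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}

\begin{document}

\title[Hopf domains of small GK-dimension]
{Affine Hopf domains of Gelfand-Kirillov dimension less than three are pointed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero, we prove that every
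affine or noetherian Hopf algebra domain of Gelfand-Kirillov dimension less than
three is pointed. Together with work of Wang, Zhang and Zhuang, this classifies all
such Hopf algebras that do not satisfy a polynomial identity. It also shows that no
affine Hopf domain has Gelfand-Kirillov dimension strictly between two and three,
and it answers a question of Brown and Zhang.
\end{abstract}

\subjclass[2020]{Primary 16T05, 16P90; Secondary 16T15, 18M05}
\keywords{Hopf domain, Gelfand-Kirillov dimension, pointed Hopf algebra,
Lie-Kolchin theorem, comodule algebra}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A connected affine algebraic group of dimension at most two is solvable. By the
Lie-Kolchin theorem its irreducible representations are one-dimensional, that is,
its coordinate ring is a pointed Hopf algebra. The aim of this paper is to prove
that commutativity of the coordinate ring is not needed for this conclusion.

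The problem arises in the classification of Hopf algebras of low Gelfand-Kirillov
dimension (GK-dimension), which is surveyed in \cite{Go, BZ}. Goodearl and Zhang
\cite{GZ1} determined the affine Hopf domains $H$ of GK-dimension two with
$\Ext^1_H(k,k)\neq 0$. Wang, Zhang and Zhuang found a family with
$\Ext^1_H(k,k)=0$ in \cite{WZZ1}. In \cite{WZZ2} they used primitive cohomology to
classify the pointed ones that satisfy no polynomial identity. Each of these
classifications starts from a hypothesis that supplies either characters or
grouplike and skew primitive elements. All the resulting examples are pointed, and
it has remained open whether non-pointed ones exist; see
\cite[Question 1.18]{BZ} and \cite[Question 3.2]{BC}.

The base field $k$ is algebraically closed and has characteristic zero.
\emph{Affine} means finitely generated as a $k$-algebra, and \emph{PI} stands for
polynomial identity. Here is the main result.

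\begin{theorem}
\label{thm0.1}
Let $H$ be a Hopf domain that is affine or noetherian. If $\GKdim H<3$, then $H$
is pointed.
\end{theorem}

The bound is sharp, as $\mathcal O(SL_2)$ shows. One cannot replace ``domain'' by
``prime'': the Hopf algebras $D(m,d,\xi)$ of Wu, Liu and Ding \cite{WLD} are affine,
prime, of GK-dimension one, and not pointed.

Theorem \ref{thm0.1} removes the coalgebra hypothesis from \cite[Theorem 0.1]{WZZ2},
and so finishes the classification in the non-PI case.

\begin{theorem}
\label{thm0.2}
Up to isomorphism, the affine or noetherian Hopf domains of GK-dimension less than
three that are not PI are the following.
\begin{enumerate}
\item[(1)] $U(\mathfrak g)$, where $\mathfrak g$ is the non-abelian Lie algebra of
dimension two.
\item[(2)] $A(n,q)$ of \cite[Construction 1.1]{GZ1}, where $n\geq 0$ and
$q\in k^\times$ has infinite order.
\item[(3)] $C(n)$ of \cite[Construction 1.4]{GZ1}, where $n\geq 2$.
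\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor0.3}
Let $H$ be a Hopf domain that is affine or noetherian.
\begin{enumerate}
\item[(1)] $\GKdim H$ does not lie in the open interval $(2,3)$.
\item[(2)] If $\GKdim H=2$ and $\Ext^1_H(k,k)=0$, then $H$ is PI.
\item[(3)] If $\GKdim H=2$, then no $D(m,d,\xi)$ is a Hopf quotient of $H$.
\end{enumerate}
\end{corollary}

Part (1) concerns the question whether the GK-dimension of a Hopf algebra is always
integral or infinite \cite[Question F]{BG}. For affine domains it settles the first
interval that Bergman's gap theorem leaves open. Part (2) is stated in
\cite[Theorem 3.5]{Go} and attributed to Wang, Zhang and Zhuang, whose proof in
\cite{WZZ2} covers the pointed case. Part (3) answers \cite[Question 1.18]{BZ}
negatively.

The proof of Theorem \ref{thm0.1} imitates highest weight theory. After
preliminaries in Section \ref{sec1}, we show in Section \ref{sec2} that colinear
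pairings over a Hopf domain satisfy a semistability inequality. This takes the place
of the connectedness of an algebraic group. Section \ref{sec3} attaches a real number
to each comodule, which takes the place of the highest weight and filters every
tensor product $Z\otimes M$. Semistability bounds the dimensions of the terms of this
filtration. In Section \ref{sec4} we prove that the bound is attained when
$\GKdim H<3$. Section \ref{sec5} studies the case of equality and produces a matrix
algebra $A$ on which $H$ coacts. In Section \ref{sec6} we show that twisting $H$ by
$A$ gives a pointed Hopf algebra, and then that $A=k$.

\section{Preliminaries}
\label{sec1}

In Sections \ref{sec1} and \ref{sec2}, $H$ is any Hopf domain of finite
GK-dimension. It is an Ore domain \cite[Proposition 4.13]{KL}, and we write $Q=Q(H)$
for its quotient division ring. The antipode $S$ is bijective by
\cite[Theorem A]{Sk}, so $H^{op}$ and $H^{cop}$ are Hopf domains too. We will use the
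fact that a domain of GK-dimension less than two is commutative; see
\cite[Theorem 2.5]{KL} and \cite[Lemma 4.5]{GZ1}.

Let $\CC$ be the category of finite dimensional right $H$-comodules, with coactions
written $\rho(m)=m_{(0)}\otimes m_{(1)}$. The \emph{matrix} of $Z\in\CC$ in a basis
$\{z_i\}$ is $X=(x_{ij})$, where $\rho(z_j)=\sum_i z_i\otimes x_{ij}$. Its inverse is
$(S(x_{ij}))$, and its entries span the coefficient coalgebra $C_Z$. We have
$C_{M\otimes N}=C_MC_N$. Also $C_M\subseteq C_N$ if and only if $M$ is a subquotient
of a direct sum of copies of $N$.

The duals $M^*$ and ${}^*M$ are defined so that the evaluations $M^*\otimes M\to k$
and $M\otimes{}^*M\to k$ are colinear. Then $\End(M)=M\otimes M^*$ and
$\End(M)^{op}={}^*M\otimes M$ are algebras in $\CC$, acting colinearly on $M$ from
the left and from the right respectively. The annihilators and commutants that occur
below are subcomodules because they are kernels of colinear maps. For instance, given
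a colinear map $E\otimes M\to L$, the annihilator in $E$ of a subcomodule
$W\subseteq M$ is the kernel of $E\to L\otimes W^*$.

Let $G_0(H)$ be the Grothendieck ring of $\CC$. Sending $Z$ to the trace of its
matrix embeds $k\otimes_{\mathbb Z} G_0(H)$ in $H$ as a subalgebra. In particular
$G_0(H)$ is a domain.

The next lemma is a version of Clifford's theorem for connected groups.

\begin{lemma}
\label{lem1.1}
Let $B$ be an algebra in $\CC$ and let $M\neq 0$ be a left or right $B$-module in
$\CC$. Then some nonzero isotypic component of the socle of the $B$-module $M$ is a
subcomodule.
\end{lemma}

\begin{proof}
Passing to $H^{op}$ if necessary, we may take $M$ to be a right module. Regard
$M\otimes Q$ as a right $B\otimes Q$-module. As $k$ is algebraically closed, the
simple right $B\otimes Q$-modules are the $P\otimes Q$ with $P$ a simple $B$-module.

Let $W$ be a simple $B$-submodule of $M$ of least dimension. The map
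$m\otimes q\mapsto m_{(0)}\otimes m_{(1)}q$ is bijective, so $\rho(W)Q$ has dimension
$\dim W$ over $Q$. It is a $B\otimes Q$-submodule, since
$$m_{(0)}b\otimes m_{(1)}=\rho(mb_{(0)})(1\otimes S(b_{(1)})).$$
Take a simple submodule of $\rho(W)Q$, say isomorphic to $P\otimes Q$. It lies in
$M_P\otimes Q$, where $M_P$ is the $P$-isotypic component of the socle of $M$. Thus
$\dim P\geq\dim W$, and this submodule is all of $\rho(W)Q$. Hence
$\rho(W)\subseteq M_P\otimes H$. Applying the counit gives $P\cong W$. The same holds
for every submodule isomorphic to $W$, so $M_P$ is a subcomodule.
\end{proof}

By a \emph{matrix algebra in $\CC$} we mean an algebra $A$ in $\CC$ that is
isomorphic to some $M_u(k)$ as an algebra. Write ${}_A\CC$, $\CC_A$ and ${}_A\CC_A$
for the categories of left modules, right modules and bimodules in $\CC$. For a
bimodule $T$ put
$$\omega(T)=\{x\in T\mid ax=xa \text{ for all } a\in A\},$$
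so that $T=A\otimes\omega(T)$. For compact quantum groups, a construction like the
following one was studied by De Commer \cite{DC}.

\begin{lemma}
\label{lem1.2}
Let $A$ be a matrix algebra in $\CC$. There is a Hopf domain $H_A$, with
$\GKdim H_A\leq \GKdim H$, such that $({}_A\CC_A,\otimes_A)$ is monoidally equivalent
to the category of finite dimensional right $H_A$-comodules, with $\omega$ as the
forgetful functor.
\end{lemma}

\begin{proof}
The functor $\omega$ is exact, faithful and monoidal. Every $T\in{}_A\CC_A$ is
projective on each side, so the two spaces of one-sided $A$-linear maps $T\to A$ are
duals of $T$ in ${}_A\CC_A$. Reconstruction \cite[Theorem 5.4.1]{EGNO} gives a Hopf
algebra $H_A$ and the required equivalence, which extends to unions of finite
dimensional objects.

The regular comodule $H_A$ represents the functor $T\mapsto\omega(T)^*$, with the
counit as universal element. Its product is the only colinear map
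$H_A\otimes H_A\to H_A$ for which the counit is multiplicative. Now give the algebra
$A\otimes H$ the coaction $Id\otimes\Delta$ and the bimodule structure coming from
$\rho:A\to A\otimes H$. Composition with $Id\otimes\epsilon$ identifies the morphisms
$T\to A\otimes H$ with the bimodule maps $T\to A$, that is, with $\omega(T)^*$.
Moreover $Id\otimes\epsilon$ is multiplicative. Hence
$H_A\cong\omega(A\otimes H)$ as algebras.

So $H_A$ is the centralizer of $\rho(A)$ in $M_u(H)$, which gives the bound on its
GK-dimension. It is a domain because the centralizer in $M_u(Q)$ of a unital copy of
$M_u(k)$ is a division ring.
\end{proof}

An object $T$ of ${}_A\CC_A$ is invertible exactly when $\dim\omega(T)=1$.

\begin{lemma}
\label{lem1.3}
Let $A$ be a matrix algebra in $\CC$ and let $V$ be a simple object of ${}_A\CC$. If
every composition factor of $\End(V)$ in ${}_A\CC_A$ is invertible, then $\End(V)=A$.
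In particular, a simple comodule $V$ is one-dimensional if all composition factors of
$V\otimes V^*$ are.
\end{lemma}

\begin{proof}
Otherwise $\End(V)$ has a subobject $A\oplus Aw$, where $w$ commutes with $A$ and is
not a scalar. This subobject generates a subalgebra $A\otimes k[w]$ in $\CC$. The
isotypic components of the socle of $V$ over this subalgebra are the eigenspaces of
$w$. By Lemma \ref{lem1.1}, one of them is a subobject of $V$, and so equals $V$.
This is a contradiction. The last statement is the case $A=k$.
\end{proof}

\section{Semistable pairings}
\label{sec2}

We need the following theorem from invariant theory; see \cite{BD, DM}. Let $\BB$ be
a space of linear maps between two vector spaces of the same finite dimension. If
$\dim\BB W\geq\dim W$ for every subspace $W$ of the source, then some square block
matrix with entries in $\BB$ is invertible.

\begin{lemma}
\label{lem2.1}
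Let $\BB\subseteq\Hom(M,N)$ be a subspace, with $M$ and $N$ finite dimensional.
Suppose that $\mu>0$ is rational and that $\dim\BB W\geq\mu\dim W$ for all subspaces
$W\subseteq M$.
\begin{enumerate}
\item[(1)] There are $a,b$ with $a/b=\mu$ and an injective map $M^a\to N^b$ with
entries in $\BB$.
\item[(2)] $\dim_Q\BB W\geq\mu\dim_QW$ for every right $Q$-subspace $W$ of
$M\otimes Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\mu=a_0/b_0$, and let $\BB'$ consist of all maps $M^{a_0}\to N^{b_0}$ with
entries in $\BB$. If the coordinates of a subspace $W'\subseteq M^{a_0}$ span $W$,
then $\BB'W'=(\BB W)^{b_0}$, which has dimension at least $\dim W'$. Add a direct
summand to $M^{a_0}$ to make source and target equidimensional, and allow arbitrary
maps on this summand. Now apply the theorem just quoted.

(2) The map in (1) stays injective over $Q$, and it sends $W^a$ into $(\BB W)^b$.
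\end{proof}

Let $\beta:E\otimes M\to L$ be a linear map, where $E$ and $M$ are nonzero and finite
dimensional. For a finite dimensional space $Z$, evaluation and $\beta$ give a pairing
$$(E\otimes Z^*)\otimes(Z\otimes M)\to L.$$
If $F\subseteq Z\otimes M$ is a subspace, $F^\perp\subseteq E\otimes Z^*$ denotes its
annihilator. Let $\BB$ be the space of maps
$$M\to E^*,\qquad m\mapsto\xi\beta(-\otimes m)\qquad(\xi\in L^*).$$
Then $F^\perp$ is the annihilator of $\BB F\subseteq Z\otimes E^*$.

\begin{definition}
\label{def2.2}
The pairing $\beta$ is \emph{semistable} if
$\dim\BB W\geq\frac{\dim E}{\dim M}\dim W$ for every subspace $W\subseteq M$.
\end{definition}

\begin{lemma}
\label{lem2.3}
Let $\beta$ be semistable.
\begin{enumerate}
\item[(1)] For every $Z$ and every subspace $F\subseteq Z\otimes M$,
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
\frac{\dim F}{\dim M}+\frac{\dim F^\perp}{\dim E}\leq\dim Z.
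\end{equation}
\item[(2)] There is a subalgebra $B_\beta\subseteq\End(M)$, independent of $Z$, such
that equality holds in \eqref{E2.3.1} if and only if $F$ is $B_\beta$-stable.
\item[(3)] If $F$ and $G$ are $B_\beta$-stable, then $(F\cap G)^\perp=F^\perp+G^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem2.1}(1) there is a bijection $y:M^a\to(E^*)^b$ with entries in
$\BB$. The inclusion $yF^a\subseteq(\BB F)^b$ gives \eqref{E2.3.1}.

(2) Equality holds if and only if $y'F^a\subseteq yF^a$ for all maps
$y':M^a\to(E^*)^b$ with entries in $\BB$. Let $B_\beta$ be generated by the entries of
all the $y^{-1}y'$.

(3) One inclusion is clear. By (2) and the equality $(F+G)^\perp=F^\perp\cap G^\perp$,
the two sides have the same dimension.
\end{proof}

The next proof adapts the familiar argument that a maximal destabilizing subobject
is invariant under symmetries. The symmetry used here is the $Q$-valued point
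$H\to Q$.

\begin{proposition}
\label{pro2.4}
Suppose that $\beta$ is a map of right comodules, and that $\beta(E'\otimes M')\neq0$
for all nonzero subcomodules $E'\subseteq E$ and $M'\subseteq M$. Then $\beta$ is
semistable. The same holds with bicomodules in place of right comodules throughout.
\end{proposition}

\begin{proof}
Let $\lambda$ be the minimum of $\dim\BB W/\dim W$ over the nonzero subspaces $W$ of
$M$. The function $W\mapsto\dim\BB W$ is submodular, so there is a largest subspace
$W_1$ attaining the minimum. Consequently the induced space of maps
$M/W_1\to E^*/\BB W_1$ satisfies the hypothesis of Lemma \ref{lem2.1} for some
$\mu>\lambda$.

We claim that $W_1$ is a subcomodule. Put $\widetilde W=\rho(W_1)Q$, which has
dimension $\dim W_1$ over $Q$. For $e\in W_1^\perp$, consider the right $Q$-linear
form
$$E^*\otimes Q\to Q,\qquad \phi\otimes q\mapsto\phi(e_{(0)})e_{(1)}q.$$
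It vanishes on $\BB\widetilde W$, because $\beta$ is colinear. The map
$e\otimes q\mapsto e_{(0)}\otimes qe_{(1)}$ is bijective since $S$ is. So a basis of
$W_1^\perp$ yields forms that are left linearly independent over $Q$, and
$$\dim_Q\BB\widetilde W\leq\dim\BB W_1=\lambda\dim_Q\widetilde W.$$
Let $s$ be the dimension of the image of $\widetilde W$ in $(M/W_1)\otimes Q$. Apply
Lemma \ref{lem2.1}(2) to this image and to $\widetilde W\cap(W_1\otimes Q)$ (there is
nothing to prove for the latter if $\lambda=0$). We obtain
$$\dim_Q\BB\widetilde W\geq\lambda(\dim_Q\widetilde W-s)+\mu s.$$
Hence $s=0$, which proves the claim.

Now $W_1^\perp$ is also a subcomodule, so it is zero by hypothesis. Therefore
$\lambda=\dim E/\dim W_1\geq\dim E/\dim M$. In the case of bicomodules, the claim for
$H^{cop}$ shows that $W_1$ and $W_1^\perp$ are left subcomodules as well, and we
conclude in the same way.
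\end{proof}

\section{Degree functions}
\label{sec3}

\begin{definition}
\label{def3.1}
A \emph{degree function} for $H$ is a real valued function $\delta$ on the nonzero
objects of $\CC$, constant on isomorphism classes and not identically zero, such that
\begin{enumerate}
\item[(i)] $\delta(M)$ is the largest degree of a composition factor of $M$, and
\item[(ii)] $\delta(M\otimes N)=\delta(M)+\delta(N)$.
\end{enumerate}
\end{definition}

We obtain degree functions as limits of positive characters of $G_0(H)$. These
characters come from the Martin kernel of a random walk and the extreme point
argument of Choquet and Deny \cite{CD}.

\begin{lemma}
\label{lem3.2}
Let $H$ be a Hopf domain that is not pointed. Suppose that $\nu\in G_0(H)$ is the
class of a comodule, that $\nu$ is central, and that every simple comodule $V$ occurs
in some power $\nu^{n(V)}$. Then $H$ has a degree function.
\end{lemma}

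\begin{proof}
The domain $k\otimes_{\mathbb Z} G_0(H)$ is not $k$, so it is infinite dimensional.
Thus the simple comodules form a countably infinite set. Fix a real number
$\lambda>\dim\nu$. Let $\mathcal P_\lambda$ be the set of additive maps
$h:G_0(H)\to\mathbb R$ that are nonnegative on comodules and satisfy $h(1)=1$ and
$h(\nu x)=\lambda h(x)$. Such a map has $h(V)\leq\lambda^{n(V)}$. So
$\mathcal P_\lambda$ is convex, and compact for pointwise convergence.

To see that it is not empty, put $g_T(x)=\sum_{n\geq0}\lambda^{-n}[\nu^nx:T]$ for $T$
simple. The series converges, $g_T(1)>0$, and
$$g_T(\nu x)=\lambda\big(g_T(x)-[x:T]\big).$$
In particular $g_T(V)\leq\lambda^{n(V)}g_T(1)$. Along a suitable sequence of distinct
$T$, the maps $g_T/g_T(1)$ therefore converge to an element of $\mathcal P_\lambda$.

Let $h=h_\lambda$ be an extreme point of $\mathcal P_\lambda$. For $V$ simple and
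$n=n(V)$ we have
$$\lambda^nh(x)=h([V]x)+h((\nu^n-[V])x).$$
Since $\nu$ is central, each summand is a nonnegative multiple of an element of
$\mathcal P_\lambda$. By extremality $h([V]x)=h(V)h(x)$, so $h$ is a ring
homomorphism. As $k\subseteq V\otimes V^*$, we have $h(V)h(V^*)\geq1$. Hence
$$\lambda^{-n(V^*)}\leq h_\lambda(V)\leq\lambda^{n(V)}.$$
So there is a sequence $\lambda\to\infty$ along which
$\delta(M)=\lim \log h_\lambda(M)/\log\lambda$ exists for all $M\neq0$. This function
satisfies (i) and (ii), and $\delta(\nu)=1$.
\end{proof}

\begin{proposition}
\label{pro3.3}
Let $H$ be an affine Hopf domain with $\GKdim H<3$. If $H$ is not pointed, then some
affine, non-pointed Hopf subalgebra of $H$ has a degree function.
\end{proposition}

\begin{proof}
If $G_0(H)$ is commutative, apply Lemma \ref{lem3.2} to the class of a finite
dimensional subcoalgebra that generates $H$.

Otherwise $k\otimes_{\mathbb Z} G_0(H)\subseteq H$ contains an affine subalgebra $K$
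with $\GKdim K\geq2$. Let $D\subseteq Q$ be the quotient division ring of $K$, and put
$N=DH\cong D\otimes_KH$. A standard argument \cite{BK} shows that $\dim_DN<\infty$.
Indeed, let $1\in W\subseteq C$ be finite dimensional generating subspaces of $K$ and
$H$. If the spaces $DC^n$ increased strictly, then $\dim C^{2n}\geq n\dim W^n$ and
$\GKdim H\geq3$. So $DC^n=DC^{n+1}=N$ for some $n$.

Consider the right coaction $\ad(h)=h_{(2)}\otimes S^{-1}(h_{(1)})h_{(3)}$ of $H$ on
itself. Elements $\chi\in K$ are cocommutative, so $\ad(\chi)=\chi\otimes1$ and
$\ad(\chi h)=(\chi\otimes1)\ad(h)$. Hence $\ad$ extends to a $D$-linear coaction on
$N$. Among finite dimensional left $D$-spaces with a $D$-linear coaction, the simple
objects are the $D\otimes V$ with $V\in\CC$ simple. So a composition series of $N$
defines a class $\nu\in G_0(H)$.

Let $Z\in\CC$ have matrix $(x_{ij})$, so that ${}^{**}Z$ has matrix
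$(S^{-2}(x_{ij}))$. The map
$$N\otimes Z\to{}^{**}Z\otimes N,\qquad h\otimes z_j\mapsto\sum_iz_i\otimes hx_{ij}$$
is $D$-linear and bijective. It is colinear because
$\sum_iS^{-2}(x_{li})S^{-1}(x_{ia})=\epsilon(x_{la})$. Thus $\nu[Z]=[{}^{**}Z]\nu$ for
all $Z$. Dualizing gives $\nu^*[Z]=[Z^{**}]\nu^*$, and so $\nu\nu^*$ is central.

Let $\Sigma$ be the finite set of simple comodules occurring in $\nu$. These are the
composition factors of $(H,\ad)$. The set $\Sigma$ contains $k$. It is stable under
double duals, because $S^2$ is a Hopf automorphism. So the coalgebras $C_V$ and
$S(C_V)$, for $V\in\Sigma$, generate an affine Hopf subalgebra $H'$. We have
$\nu\nu^*\in G_0(H')$, and every simple $H'$-comodule occurs in a power of $\nu\nu^*$.

For each simple $V\in\CC$, the subcomodule $C_{V^*}$ of $(H,\ad)$ is isomorphic to
$V\otimes V^*$. Hence the composition factors of $V\otimes V^*$ lie in $\Sigma$. By
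Lemma \ref{lem1.3}, $H'$ is not pointed. Now apply Lemma \ref{lem3.2} to $H'$ and
$\nu\nu^*$.
\end{proof}

\section{Existence of tight pairs}
\label{sec4}

\begin{hypothesis}
\label{hyp4.1}
In Sections \ref{sec4} and \ref{sec5}, $H$ is an affine Hopf domain with
$\GKdim H<3$ and with a degree function $\delta$. We fix a finite dimensional
subcoalgebra $C$ that contains $1$ and generates $H$, and we put $\gamma(n)=\dim C^n$.
\end{hypothesis}

Since $\delta(V)+\delta(V^*)\geq\delta(k)=0$, some simple comodule has positive
degree. Hence $\delta(C)>0$. Also $\delta(M)=\delta(C_M)$. Using this formula for left
comodules gives a degree function for $H^{cop}$. So the pair $(H^{cop},S(C))$
satisfies Hypothesis \ref{hyp4.1} as well.

A \emph{half-line} is a set $I=(-\infty,x)$ or $I=(-\infty,x]$. Put
$I'=\{y\mid -y\notin I\}$. This is a half-line, $I''=I$, and $I+I'$ consists of
negative numbers. For a comodule $M$, let $M_I$ be the sum of the finite dimensional
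subcomodules with degree in $I$. The functor $M\mapsto M_I$ is left exact. We also
write $M_{<t}$ and $M_{\leq t}$, and we put $\gr_tM=M_{\leq t}/M_{<t}$.

Call $M\in\CC$ \emph{pure} if $M\neq0$ and $M_{<\delta(M)}=0$. For any $M\in\CC$, a
nonzero $\gr_tM$ is pure of degree $t$. For pure $E$ and $M$, and any $Z\in\CC$, define
$$F_I(Z,M)=(Z\otimes M)_{\delta(M)+I},\qquad
F'_I(Z,E)=(E\otimes Z^*)_{\delta(E)+I'}.$$
The \emph{pairing of $(E,M)$} is the projection
$\beta:E\otimes M\to\gr_{\delta(E)+\delta(M)}(E\otimes M)$.

\begin{lemma}
\label{lem4.2}
Let $E$ and $M$ be pure. Their pairing is semistable,
$F'_I(Z,E)\subseteq F_I(Z,M)^\perp$, and
\begin{equation}
\label{E4.2.1}\tag{E4.2.1}
\frac{\dim F_I(Z,M)}{\dim M}+\frac{\dim F'_I(Z,E)}{\dim E}\leq\dim Z.
\end{equation}
\end{lemma}

\begin{proof}
A tensor product of nonzero subcomodules of $E$ and $M$ has degree
$\delta(E)+\delta(M)$, so Proposition \ref{pro2.4} applies. The comodule
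$F'_I(Z,E)\otimes F_I(Z,M)$ is zero or has smaller degree. So it maps to zero in the
pure target of $\beta$. Now use Lemma \ref{lem2.3}(1).
\end{proof}

From now on $J$ denotes a finite subset of $\mathbb R$ with $0\in J=-J$. For $r\geq1$,
let $rJ$ be the set of sums of $r$ elements of $J$.

\begin{definition}
\label{def4.3}
A pair $(Z,I)$ is \emph{$(J,r)$-admissible} if $C_Z\subseteq C^r$ and the endpoint of
$I$ lies in $rJ$. A pair $(E,M)$ of pure comodules is \emph{$(J,r)$-tight} if equality
holds in \eqref{E4.2.1} for all $(J,r)$-admissible $(Z,I)$.
\end{definition}

The condition becomes stronger as $J$ or $r$ grows. By left exactness, the left side
of \eqref{E4.2.1} is subadditive on short exact sequences in $Z$. So equality passes
from $Z$ to its subquotients, and it clearly passes to direct sums. It is therefore
enough to test a single $Z$ with $C_Z=C^r$.

The spaces $H_{\leq t}$ and $H_{<t}$ are subcoalgebras, and they are the same for $H$
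and for $H^{cop}$. They make $\gr H=\bigoplus_t\gr_tH$ a graded algebra and an
$H$-bicomodule.

\begin{lemma}
\label{lem4.4}
$\dim\gr_tC^n\leq\gamma(n+1)-\gamma(n)$ for all $t$ and $n$.
\end{lemma}

\begin{proof}
A nonzero sub-bicomodule of $\gr_sH$ contains the image of a subcoalgebra of degree
$s$. So the product of two nonzero finite dimensional homogeneous sub-bicomodules of
$\gr H$ is nonzero. By Proposition \ref{pro2.4}, multiplication is a semistable
pairing between them.

Put $a=\delta(C)$ and $Z=\gr_aC$, and let $Z^m$ denote the $m$th power of $Z$ in
$\gr H$. Let $M=\gr_sC^n$ be nonzero. Apply \eqref{E2.3.1} to $E=Z^{m+1}$ and the
kernel $F$ of $Z\otimes M\to ZM$. If $\{z_i\}$ and $\{z^i\}$ are dual bases of $Z$ and
$Z^*$, then $e\mapsto\sum_iez_i\otimes z^i$ maps $Z^m$ into $F^\perp$. This map is
injective, because the pairing of $Z^m$ with $Z$ is semistable. Hence
$$\frac{\dim ZM}{\dim M}\geq\frac{\dim Z^m}{\dim Z^{m+1}}\qquad\text{for all }m\geq 1.$$
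Since $\dim Z^m\leq\gamma(m)$ grows polynomially, $\dim ZM\geq\dim M$.

Thus $\dim\gr_{s+a}C^{n+1}\geq\dim\gr_sC^n$ for all $s$. Use this for $s\geq t$, and
use $\gr_sC^n\subseteq\gr_sC^{n+1}$ for $s\leq t$. Since $a>0$, adding up gives
$\gamma(n+1)\geq\gamma(n)+\dim\gr_tC^n$.
\end{proof}

\begin{proposition}
\label{pro4.5}
After replacing $(H,C)$ by $(H^{cop},S(C))$ if necessary, the following holds. For
every $J$, there are infinitely many $r$ for which some $(J,r)$-tight pair $(M,M)$ has
$\dim M<2^{r-1}$.
\end{proposition}

\begin{proof}
Fix $J$ and $r$. Let $Z$ be the right comodule $C^r$, of dimension $d=\gamma(r)$, and
let $X$ be its matrix. Then $X^{-1}$ is the matrix of an $H^{cop}$-comodule with
coefficient coalgebra $S(C)^r$. Let $c$ be the number of half-lines with endpoint in
$rJ$, so $c\leq2(r+1)^{|J|}$. For such a half-line $I$ and a pure comodule $M$, put
$$\df_I(M)=d\dim M-\dim F_I(Z,M)-\dim F'_I(Z,M).$$
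This is a nonnegative integer by Lemma \ref{lem4.2}. Define $\df^{cop}_I$ in the same
way from $H^{cop}$ and $X^{-1}$. Sums over $t$ below run over those $t$ with
$\gr_tC^n\neq0$.

Step 1: For $n\geq r$ we show that
\begin{equation}
\label{E4.5.1}\tag{E4.5.1}
\sum_t\big(\df_I(\gr_tC^n)+\df^{cop}_{I'}(\gr_tC^n)\big)
\leq2d\big(\gamma(n)-\gamma(n-r)\big).
\end{equation}
For a nonzero row or column $u$ over $H$, let $|u|$ be the least $t$ such that its
entries lie in $H_{\leq t}$. Identify $Z\otimes H$ with columns and $H\otimes Z^*$
with rows. The maps $u\mapsto Xu$ and $v\mapsto vX^{-1}$ are comodule isomorphisms
from these two tensor products onto $H^{\oplus d}$. So $u\in(Z\otimes H)_{t+I}$ if and
only if $|Xu|\in t+I$. Likewise $v\in(H\otimes Z^*)_{t+I'}$ if and only if
$|vX^{-1}|\in t+I'$.

Let $\Omega$ be the space of columns $u$ such that both $u$ and $Xu$ have entries in
$C^n$. Then $\dim\Omega\geq d\gamma(n-r)$. Choose a basis of $\Omega$ adapted to both
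of the filtrations given by $|u|$ and $|Xu|$. Each basis vector $u$ is of one of two
kinds.
\begin{enumerate}
\item[(a)] If $|Xu|-|u|\in I$, then the leading term of $u$ lies in
$F_I(Z,\gr_{|u|}C^n)$.
\item[(b)] Otherwise $w=Xu$ satisfies $|X^{-1}w|-|w|\in I'$. Then the leading term of
$w$ lies in the space $F_{I'}$ formed from $H^{cop}$, $X^{-1}$ and $\gr_{|w|}C^n$.
\end{enumerate}
The leading terms of each kind are linearly independent. So the dimensions of all
these spaces $F_I$ and $F_{I'}$ add up to at least $d\gamma(n-r)$.

Now take the rows $v$ such that both $v$ and $vX^{-1}$ have entries in $C^n$. The same
argument gives the same lower bound for the spaces $F'_I$ over $H$ together with the
spaces $F'_{I'}$ over $H^{cop}$. Adding the two bounds proves \eqref{E4.5.1}.

Step 2: Let $p_t$ and $q_t$ be the numbers of composition factors of degree $t$ in
$\gr_tC^n$, as a right and as a left comodule. Let $\Lambda$ be the algebra dual to
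$(C^n)_{\leq t}$. Let $e\in\Lambda$ be a sum of orthogonal primitive idempotents, one
for each simple module of degree $t$. The dual of $\gr_tC^n$ is the ideal
$\Lambda e\Lambda$. So $p_t$ and $q_t$ are the dimensions of $\Lambda e$ and
$e\Lambda$ in some order, and
\begin{equation}
\label{E4.5.2}\tag{E4.5.2}
\dim\gr_tC^n\leq p_tq_t.
\end{equation}

The right comodule $\gr_tC^n$ has a filtration with $p_t$ quotients, each pure of
degree $t$. To construct it, take a simple subcomodule $V$, let the first term be the
preimage of $(\gr_tC^n/V)_{<t}$, and repeat in the quotient. By left exactness,
$\df_I(\gr_tC^n)$ is at least the sum of the values of $\df_I$ on the $p_t$ quotients.
The same holds on the left with $q_t$.

Step 3: Suppose that no pure subquotient $M$ of $C^N$ gives a $(J,r)$-tight pair
$(M,M)$, either for $(H,C)$ or for $(H^{cop},S(C))$. Let $r\leq n\leq N$. Each of the
quotients in Step 2 has defect at least $1$ for some $I$. Summing \eqref{E4.5.1} over
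$I$ and using \eqref{E4.5.2}, we get
$$2\sum_t\sqrt{\dim\gr_tC^n}\leq\sum_t(p_t+q_t)
\leq2cd\big(\gamma(n)-\gamma(n-r)\big).$$
Together with Lemma \ref{lem4.4}, this yields
$$\gamma(n-r)\leq\sum_t\dim\gr_tC^n
\leq cd\big(\gamma(n+1)-\gamma(n-r)\big)^{3/2}.$$
Put $\eta=(cd)^{-2/3}$. Since $(x+\eta/7)^3\leq x^3+\eta x^2$ for $x\geq1$, it follows
that $\gamma(n+1)^{1/3}\geq\gamma(n-r)^{1/3}+\eta/7$. Therefore
$$\gamma(N)^{1/3}\geq\frac{\eta}{7}\Big\lfloor\frac{N}{r+1}\Big\rfloor.$$
But $\gamma(N)=O(N^\theta)$ for some $\theta<3$. So, for fixed $J$, the number $N$ is
bounded by a polynomial in $r$.

Thus for every $r$ there is a $(J,r)$-tight pair $(M,M)$ on one of the two sides, with
$\dim M$ bounded by a polynomial in $r$. So for each $J$ the assertion holds on at
least one side. If it failed for $J_1$ on one side and for $J_2$ on the other, it
would fail on both sides for $J_1\cup J_2$.
\end{proof}

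\section{Structure of tight comodules}
\label{sec5}

We keep Hypothesis \ref{hyp4.1} and assume that the conclusion of Proposition
\ref{pro4.5} holds. Until Lemma \ref{lem5.4} the set $J$ is fixed, and we omit it from
the terminology. Write $Y$ for $C$ regarded as a right comodule.

Call $M$ \emph{$r$-tight} if it is the second member of an $r$-tight pair. If $(E,M)$
and $(E',M')$ are $r$-tight, then so is $(E,M')$. To see this, add the inequalities
\eqref{E4.2.1} for $(E,M')$ and $(E',M)$. In particular, for $r$-admissible $(Z,I)$,
the ratio $\dim F_I(Z,M)/\dim M$ is the same for all $r$-tight $M$.

If $(E,M)$ is $r$-tight with pairing $\beta$, and $(Z,I)$ is $r$-admissible, then
Lemmas \ref{lem2.3} and \ref{lem4.2} show that
\begin{equation}
\label{E5.0.1}\tag{E5.0.1}
F_I(Z,M)\text{ is $B_\beta$-stable}\qquad\text{and}\qquad F_I(Z,M)^\perp=F'_I(Z,E).
\end{equation}
A linear map $\phi:M\to M'$ between $r$-tight comodules is \emph{$r$-compatible} if
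$Id\otimes\phi$ sends $F_I(Z,M)$ into $F_I(Z,M')$ for all $r$-admissible $(Z,I)$. It
need not be colinear.

\begin{lemma}
\label{lem5.1}
For each $r$ there is a matrix algebra $A_r$ in $\CC$ with the following properties.
\begin{enumerate}
\item[(1)] Every $r$-tight comodule is a left $A_r$-module in $\CC$, and the
$r$-compatible maps are exactly the $A_r$-linear maps.
\item[(2)] No one-sided ideal of $A_r$, other than $0$ and $A_r$, is a subcomodule.
\item[(3)] $A_r$ is a unital subalgebra of $A_{r+1}$, compatibly with the actions on
$(r+1)$-tight comodules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M$ be a direct sum of $r$-tight comodules $M^1,\dots,M^s$, possibly of
different degrees. Put $F_I(Z,M)=\bigoplus_iF_I(Z,M^i)$. Choose $E$ such that every
$(E,M^i)$ is $r$-tight, and let $\beta$ be the direct sum of their pairings. A nonzero
subcomodule of $M$ has nonzero projection to some $M^i$, so $\beta$ satisfies the
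hypothesis of Proposition \ref{pro2.4}. Hence \eqref{E5.0.1} holds for $M$.

Let $B(M)$ be the algebra of linear endomorphisms of $M$ that preserve $F=F_I(Z,M)$
for all $r$-admissible $(Z,I)$. It contains $B_\beta$. Its opposite is a subalgebra of
${}^*M\otimes M$ in $\CC$, being the intersection of the kernels of the colinear maps
$${}^*M\otimes M\to{}^*M\otimes{}^*Z\otimes Z\otimes M
\to{}^*F\otimes\big((Z\otimes M)/F\big).$$

Let $W\neq0$ be a $B(M)$-stable subcomodule of $M$. Then $W^\perp$ is a subcomodule of
$E$, so it is zero. Lemma \ref{lem2.3}(2) now gives $W=M$. By Lemma \ref{lem1.1}, the
faithful $B(M)$-module $M$ is semisimple and isotypic. So $B(M)$ is a matrix algebra.
Its commutant $A(M)\subseteq M\otimes M^*$ is then a matrix algebra in $\CC$, and
$B(M)=\End_{A(M)}(M)$.

Let $M'$ be the sum of some of the $M^i$. The projection onto $M'$ belongs to $B(M)$,
and the corresponding corner of $B(M)$ is $B(M')$. So restriction is an isomorphism
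$A(M)\to A(M')$ of algebras in $\CC$. These isomorphisms identify all the $A(M)$ with
a single algebra $A_r$. Taking $s=2$ gives the statement about maps.

(2) If a right ideal $\mathfrak a$ is a subcomodule, then $\mathfrak aM$ is a
$B(M)$-stable subcomodule. So it is $0$ or $M$, and $\mathfrak a$ is $0$ or $A_r$. For
a left ideal, apply this to its right annihilator.

(3) The algebra $B(M)$ can only shrink as $r$ grows.
\end{proof}

For $j\in J$ and pure comodules $E$ and $M$, put
$$M[j]=\gr_{\delta(M)+j}(Y\otimes M),\qquad
E\langle j\rangle=\gr_{\delta(E)-j}(E\otimes Y^*).$$

\begin{lemma}
\label{lem5.2}
Let $(E,M)$ be $(r+1)$-tight, and suppose that $M[j]\neq0$.
\begin{enumerate}
\item[(1)] $\dim M[j]/\dim M=\dim E\langle j\rangle/\dim E$.
\item[(2)] The pair $(E\langle j\rangle,M[j])$ is $r$-tight.
\item[(3)] An $(r+1)$-compatible map $M\to M'$ induces an $r$-compatible map
$M[j]\to M'[j]$.
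\end{enumerate}
\end{lemma}

\begin{proof}
Write $M[j]=G_1/G_0$, where $G_0\subseteq G_1$ are the terms of the filtration of
$Y\otimes M$. By \eqref{E5.0.1}, the $G_i$ are $B_\beta$-stable and
$E\langle j\rangle=G_0^\perp/G_1^\perp$. This gives (1). Call the common ratio $f$.

Let $(Z,I)$ be $r$-admissible. Then $(Z\otimes Y,j+I)$ is $(r+1)$-admissible. Put
$F=F_{j+I}(Z\otimes Y,M)$, so that
$F^\perp=(E\otimes Y^*\otimes Z^*)_{\delta(E)-j+I'}$. The space
$$P=\big(F\cap(Z\otimes G_1)\big)+Z\otimes G_0$$
is $B_\beta$-stable, and Lemma \ref{lem2.3}(3) gives
$$P^\perp=\big(F^\perp\cap(G_0^\perp\otimes Z^*)\big)+G_1^\perp\otimes Z^*.$$
By comparing degrees we see that
$$P/(Z\otimes G_0)\subseteq F_I(Z,M[j]),\qquad
P^\perp/(G_1^\perp\otimes Z^*)\subseteq F'_I(Z,E\langle j\rangle).$$
Equality holds in \eqref{E2.3.1} for $P$, $G_0$ and $G_1$. Hence
$$\frac{\dim P/(Z\otimes G_0)}{\dim M}
+\frac{\dim P^\perp/(G_1^\perp\otimes Z^*)}{\dim E}=f\dim Z.$$
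Divide by $f$ and compare with \eqref{E4.2.1} for $(E\langle j\rangle,M[j])$. This
proves (2) and shows that both inclusions are equalities. So $F_I(Z,M[j])$ is
determined by $F$, $G_0$ and $G_1$, which proves (3).
\end{proof}

\begin{proposition}
\label{pro5.3}
There are an algebra $A=A_r$ and objects $T_j\in{}_A\CC_A$, for $j\in J$, with the
following properties.
\begin{enumerate}
\item[(1)] In $\CC_A$, the $T_j$ are distinct successive quotients of a filtration of
$Y\otimes A$. Moreover $\dim\omega(T_j)=\dim M[j]/\dim M$ for every $1$-tight $M$.
\item[(2)] If $T_{j_n}\otimes_A\cdots\otimes_AT_{j_1}$ and
$T_{i_m}\otimes_A\cdots\otimes_AT_{i_1}$, with $m,n\geq0$, have a common composition
factor in ${}_A\CC_A$, then $j_1+\dots+j_n=i_1+\dots+i_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $A_r\cong M_{u_r}(k)$. Then $u_r$ divides $u_{r+1}$, and $u_r<2^{r-1}$ for some
$r$ by Proposition \ref{pro4.5}. So we can fix $r$ with $A_r=A_{r+1}=:A$. Every
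$A$-linear map between $(r+1)$-tight comodules is then $(r+1)$-compatible.

(1) Let $M$ be $(r+1)$-tight, and let $I$ have its endpoint in $J$. The subspace
$F_I(Y,M)$ of $(Y\otimes A)\otimes_AM$ is stable under $\End_A(M)$. So it equals
$N_I\otimes_AM$, where
$$N_I=\{x\in Y\otimes A\mid xM\subseteq F_I(Y,M)\}.$$
Each $N_I$ is a subobject of $Y\otimes A$ in $\CC_A$. It does not depend on $M$,
because $A$-linear maps are compatible. Put $T_j=N_{(-\infty,j]}/N_{(-\infty,j)}$.
Then
\begin{equation}
\label{E5.3.1}\tag{E5.3.1}
M[j]=T_j\otimes_AM,
\end{equation}
naturally with respect to $A$-linear maps of $(r+1)$-tight comodules.

By Lemmas \ref{lem5.1} and \ref{lem5.2}, $M[j]$ is itself a left $A$-module in $\CC$,
and the maps induced on it by $A$-linear maps are $A$-linear. So this action comes
from a left action on $T_j$ that commutes with the right action and does not depend on
$M$. The left action on $T_j$ is colinear, because $T_j$ embeds colinearly and
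$A$-linearly in $M[j]\otimes M^*$. Thus $T_j\in{}_A\CC_A$, and \eqref{E5.3.1} holds in
${}_A\CC$. The dimension formula follows.

(2) Let $V$ be a composition factor of $T=T_{j_n}\otimes_A\cdots\otimes_AT_{j_1}$, and
put $\sigma=j_1+\dots+j_n$. It suffices to prove that
\begin{equation}
\label{E5.3.2}\tag{E5.3.2}
\delta(V\otimes_AM)=\delta(M)+\sigma
\end{equation}
for every $(r+n)$-tight pair $(E,M)$. Let $\beta:E\otimes M\to L$ be the pairing of
$(E,M)$. Put
$$M^{(i)}=M[j_1]\cdots[j_i],\qquad
E^{(i)}=E\langle j_1\rangle\cdots\langle j_i\rangle.$$
By Lemma \ref{lem5.2}, the pair $(E^{(i)},M^{(i)})$ is $(r+n-i)$-tight, and
$\dim M^{(i)}/\dim M=\dim E^{(i)}/\dim E$.

By construction $M^{(i)}$ is a subquotient $P_1/P_0$ of $Y^{\otimes i}\otimes M$. The
subcomodules $P_0$ and $P_1$ are stable under $\End_A(M)$, which contains $B_\beta$.
We claim that $E^{(i)}=P_0^\perp/P_1^\perp$. This is clear for $i=0$. If it holds for
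some $i<n$, then $\beta$ induces a colinear map $E^{(i)}\otimes M^{(i)}\to L$, and $L$
is pure of degree $\delta(E^{(i)})+\delta(M^{(i)})$. Let $I$ have its endpoint in $J$.
As in Lemma \ref{lem4.2}, this map pairs $F'_I(Y,E^{(i)})$ with $F_I(Y,M^{(i)})$ to
zero. So their preimages $G'\subseteq P_0^\perp\otimes Y^*$ and
$G\subseteq Y\otimes P_1$ satisfy $G'\subseteq G^\perp$. Tightness of
$(E^{(i)},M^{(i)})$ gives
$$\frac{\dim G}{\dim M}+\frac{\dim G'}{\dim E}=(\dim Y)^{i+1}.$$
Hence $G'=G^\perp$ by \eqref{E2.3.1}, and the claim holds for $i+1$.

Now take $i=n$. By \eqref{E5.3.1}, $M^{(n)}=T\otimes_AM$. So $V\otimes_AM=R_1/R_0$ for
some $\End_A(M)$-stable subcomodules $P_0\subseteq R_0\subsetneq R_1\subseteq P_1$. By
Lemma \ref{lem2.3}(2), $R_0^\perp\neq R_1^\perp$. Thus the colinear map
$(R_0^\perp/R_1^\perp)\otimes(R_1/R_0)\to L$ is nonzero, and
$$\delta(R_0^\perp/R_1^\perp)+\delta(R_1/R_0)\geq\delta(E)+\delta(M).$$
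The first term is at most $\delta(E^{(n)})=\delta(E)-\sigma$, and the second is at
most $\delta(M^{(n)})=\delta(M)+\sigma$. This proves \eqref{E5.3.2}.
\end{proof}

Since $\delta$ need not take discrete values, we still have to check that a finite
set $J$ can account for the whole of $Y\otimes A$.

\begin{lemma}
\label{lem5.4}
The set $J$ can be chosen so that $\delta(Y)\in J$ and $Y\otimes A$ has a filtration
in $\CC_A$ whose quotients are exactly the $T_j$.
\end{lemma}

\begin{proof}
For a half-line $I$, let $p(I)$ and $p'(I)$ be the suprema of $\dim F_I(Y,M)/\dim M$
and $\dim F'_I(Y,E)/\dim E$ over all pure $M$ and $E$. By \eqref{E4.2.1}, both are
attained by any $(J,1)$-tight pair for which $J$ contains the endpoint of $I$. Such
pairs exist by Proposition \ref{pro4.5}. So $p(I)$ is rational and
$p(I)+p'(I)=\dim Y$.

Put $p_-(x)=p((-\infty,x))$ and $p_+(x)=p((-\infty,x])$. Then
$p_-(x)\leq p_+(x)\leq p_-(y)$ for $x<y$. The function $p_-$ is left continuous, as a
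supremum of nondecreasing left continuous functions. Similarly
$\dim Y-p_+(x)=p'((-\infty,x])$ is right continuous. So the jump of $p_+$ at $x$ is
$p_+(x)-p_-(x)$. By Proposition \ref{pro5.3}(1), applied to a set $J$ containing $x$,
this jump equals the integer $\dim\omega(T_x)$.

We have $p_+(x)=0$ for $x<-\delta(Y^*)$ and $p_+(x)=\dim Y$ for $x\geq\delta(Y)$.
Hence there are only finitely many jumps. Between them $p_+$ is continuous and
rational valued, so it is constant. Choose $J$ to contain $\delta(Y)$ and all the
jump points. Then $\sum_j\dim\omega(T_j)=\dim Y$, and so
$\sum_j\dim T_j=\dim(Y\otimes A)$.
\end{proof}

\section{Proof of Theorem \ref{thm0.1} and its consequences}
\label{sec6}

We use the following results on graded domains. Let $R$ be an affine connected graded
domain, generated by $R_1\neq0$, with $\GKdim R<3$. Then $\GKdim R\leq2$ by
Smoktunowicz \cite{Sm}. By Artin and Stafford \cite[Theorem 0.1]{AS}, the graded
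quotient ring of $R$ is $\kappa[z^{\pm1};\tau]$, where $0\neq z\in R_1$ and $\kappa$
is a field of transcendence degree at most one. (If $\GKdim R<2$, then $R$ is
commutative and this is clear.)

\begin{proof}[Proof of Theorem \ref{thm0.1}]
A noetherian Hopf algebra of finite GK-dimension is affine
\cite[Corollary 0.3]{HTWZ}. So suppose that $H$ is affine and not pointed. By
Proposition \ref{pro3.3} we may assume Hypothesis \ref{hyp4.1}. As $H^{cop}$ is not
pointed either, we may also assume the conclusion of Proposition \ref{pro4.5}. Take
$J$ as in Lemma \ref{lem5.4}, and take $A$ and the $T_j$ as in Proposition
\ref{pro5.3}. We identify ${}_A\CC_A$ with the category of finite dimensional
comodules over the Hopf domain $H_A$ of Lemma \ref{lem1.2}.

Step 1: Every composition factor of every $T_j$ is invertible.

Put $a=\delta(Y)$. Then $a>0$, and $T_a\neq0$ since $M[a]\neq0$ for pure $M$. Let $T$
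be a nonzero object of the form $T_j$ with $j\neq0$, or $T_0\otimes_AT_a$. Let
$D\subseteq H_A$ be its coefficient coalgebra. By Proposition \ref{pro5.3}(2), no two
of the coalgebras $D^n$ share a simple subcoalgebra, so their sum is direct. Thus
$R=\bigoplus_{n\geq0}D^n$ is a graded domain as above, and its graded quotient ring
$\kappa[z^{\pm1};\tau]$ lies in $Q(H_A)$.

Let $V$ be a composition factor of $T$. Its matrix is $X_0z$, where $X_0$ is a matrix
over $\kappa$. This matrix is invertible, with inverse $z^{-1}X_0^{-1}$. Hence
$C_{V\otimes V^*}=C_VS(C_V)\subseteq\kappa$. If the matrix of a comodule has entries
in $\kappa$, then so does its inverse. So the Hopf subalgebra of $H_A$ generated by
$C_{V\otimes V^*}$ lies in $\kappa$. It is therefore the coordinate ring of a connected
affine algebraic group of dimension at most one, and hence is pointed. By Lemma
\ref{lem1.3} for $H_A$, the $H_A$-comodule $V$ is one-dimensional.

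This settles the case $j\neq0$. It also settles $j=0$, because $T_0\otimes_AT_a$ has a
subquotient $T_0\otimes_Ag$ with $g$ invertible.

Step 2: $H_A$ is pointed.

By Lemma \ref{lem5.1}(2), $A$ is simple in $\CC_A$. If $g\in{}_A\CC_A$ is invertible,
then $-\otimes_Ag$ is an autoequivalence of $\CC_A$, so $g$ is simple in $\CC_A$ too.
Call an object of $\CC_A$ \emph{triangular} if all its composition factors are of this
form. By Lemma \ref{lem5.4} and Step 1, $Y\otimes A$ is triangular. Hence so is
$Y\otimes g=(Y\otimes A)\otimes_Ag$ for each invertible $g$. By induction every
$Y^{\otimes n}\otimes A$ is triangular. Any $N\in\CC_A$ is a quotient of $N\otimes A$,
and $C_N\subseteq C^n$ for some $n$. So all objects of $\CC_A$ are triangular.

Let $V$ be simple in ${}_A\CC_A$. Let $g_1,\dots,g_s$ be invertible bimodules
representing its composition factors in $\CC_A$. The functor
$A\otimes-:\CC_A\to{}_A\CC_A$ is exact, and on bimodules it agrees with
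$(A\otimes A)\otimes_A-$. Hence
$$[A\otimes A]\,[V]=[A\otimes A]\,([g_1]+\dots+[g_s])$$
in $G_0(H_A)$. This ring is a domain, so $[V]=[g_1]+\dots+[g_s]$. Thus $V$ is
invertible.

Step 3: By Lemma \ref{lem5.1}(2), $A$ is a simple object of ${}_A\CC$. Step 2 and
Lemma \ref{lem1.3} give $\End(A)=A$, so $A=k$. Then ${}_A\CC_A=\CC$, and Step 2 says
that $H$ is pointed. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
The listed algebras are affine noetherian Hopf domains of GK-dimension two
\cite[Theorem 0.1]{GZ1}, and they are not PI. Conversely, a Hopf algebra as in the
statement is affine by \cite[Corollary 0.3]{HTWZ} and pointed by Theorem
\ref{thm0.1}. So \cite[Theorem 0.1]{WZZ2} applies. (The list there is printed with
$n>0$ for the family $A(n,q)$. The value $n=0$ has to be included; it is the case
$e=1$ of \cite[Theorem 7.1]{WZZ2}.)
\end{proof}

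\begin{proof}[Proof of Corollary \ref{cor0.3}]
(1) Combine Theorem \ref{thm0.1} with the pointed case, which is
\cite[Corollary 7.3]{WZZ2}.

(2) The algebras of Theorem \ref{thm0.2} all have $\Ext^1_H(k,k)\neq0$
\cite[Theorem 0.1]{GZ1}.

(3) A quotient of a pointed Hopf algebra is pointed \cite[Corollary 5.3.5]{Mo}, and
$D(m,d,\xi)$ is not pointed \cite[Proposition 4.9]{WLD}.
\end{proof}

\begin{remark}
\label{rem6.1}
\begin{enumerate}
\item[(1)] By Theorem \ref{thm0.1}, the question whether \cite{GZ1} and \cite{WZZ1}
together list all affine Hopf domains of GK-dimension two \cite[Question 3.2]{BC} is
equivalent to its pointed case, which was conjectured in \cite{WZZ1}. By Theorem
\ref{thm0.2} only pointed PI algebras are involved. We do not treat them here.
\item[(2)] Finite generation is used in Proposition \ref{pro3.3} and in Step 2 of the
proof of Theorem \ref{thm0.1}. The theorem extends at once to unions of affine Hopf
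subalgebras. So a positive answer to the question of Goodearl and Zhang \cite{GZ2},
whether every Hopf domain of finite GK-dimension is such a union, would make the
hypothesis ``affine or noetherian'' unnecessary.
\end{enumerate}
\end{remark}

\end{document}
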